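\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[A short proof of the three-scale boundary]{A short proof of the three-scale boundary for spherical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sample $n$ uniform points on $S^{d-1}$ and join each pair with a probability given by a bounded-degree polynomial in their inner product.
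Luo proved that, in the dense case, this graph becomes distinguishable from an Erd\H{o}s--R\'enyi graph at the sample size
\[
 n_*=\min\bigl\{|\tr K^3|^{-2/3},\ (\tr K^4)^{-1/2},\ d/\tr K^2\bigr\},
\]
where $K$ is the standardized kernel operator.
We give a short, self-contained proof, which places the total variation distance between $1-Cn_*/n$ and $Cn/n_*$.
Impossibility follows from one inequality for posterior means, obtained by deleting a vertex.
The proof needs no cumulants, integration by parts, Gaussian comparison, or spherical harmonics.
It also covers sparse graphs whose connection function is at most a constant multiple of the edge density.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Mao, Wu, and Xu \cite{MWX} conjectured that a single spectral quantity, the cubic trace of the kernel, decides when the geometry of a spherical random graph can be detected.
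Luo \cite{Luo} disproved this for kernels that vary with the dimension, and found the correct boundary for polynomial kernels of bounded degree.
The hard half of that theorem says that every test fails below the boundary.
Its proof uses an expansion of logarithmically growing order, indexed by multigraphs.
We replace that expansion by a contraction argument, and we also shorten the proof of the other half.

\subsection{The detection problem}
Let $d\ge2$, let $\mu$ be the uniform probability measure on $S^{d-1}$, and let $X_1,\dots,X_n$ be independent with law $\mu$.
Given these points and a function $W:[-1,1]\to[0,1]$, the edge indicators $A_{ij}$, $i<j$, are independent with means $W(\ip{X_i}{X_j})$.
Let $P$ be the law of the graph $A$.
We compare it with $Q=G(n,p)$, where $p=\E W(\ip{X_1}{X_2})$ is assumed to lie in $(0,1)$.
Put
\[
 \kappa(t)=\frac{W(t)-p}{\sqrt{p(1-p)}},\qquad
 (Kf)(x)=\int\kappa(\ip xy)f(y)\,d\mu(y),
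\]
and, with the convention $1/0=\infty$,
\begin{equation}\label{eq:scales}
 h=\tr K^2,\quad \delta=\tr K^3,\quad \tau=\tr K^4,\qquad
 n_*=\min\Bigl\{\frac1{|\delta|^{2/3}},\ \frac1{\sqrt\tau},\ \frac dh\Bigr\}.
\end{equation}

\subsection{Main result: the three scales with explicit rates}
The theorem we reprove is the following.

\begin{theorem}[Luo {\cite[Theorem 1.1]{Luo}}]\label{thm:luo}
Fix $L\ge1$ and $p_0\in(0,1/2]$.
As $n\to\infty$, let $d\ge2$ and the polynomial $W:[-1,1]\to[0,1]$ vary arbitrarily, subject to $\deg W\le L$ and $p_0\le p\le1-p_0$.
Then $\TV(P,Q)\to0$ if $n/n_*\to0$, and $\TV(P,Q)\to1$ if $n/n_*\to\infty$.
\end{theorem}

It follows from the next statement with $B=1/p_0$.

\begin{theorem}\label{thm:main}
Let $L\ge1$ and $B\ge1$. Suppose that $W$ is a polynomial with
\begin{equation}\label{eq:hyp}
 \deg W\le L,\qquad 0\le W\le Bp,\qquad 0\le1-W\le B(1-p)\quad\text{on }[-1,1].
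\end{equation}
There is a constant $C$, depending only on $L$ and $B$, such that for all $n\ge4$ and $d\ge2$,
\begin{equation}\label{eq:main}
 1-C\,\frac{n_*}{n}\le\TV(P,Q)\le C\,\frac n{n_*}.
\end{equation}
\end{theorem}

Condition \eqref{eq:hyp} allows $p\to0$.
Section~\ref{sec:conclusion} uses this to answer Luo's question on the sparse quartic model.

\subsection{From signed cycles to posterior recursions}
Signed triangles were introduced to this problem by Bubeck, Ding, Eldan, and R\'acz \cite{BDER}.
Bangachev and Bresler \cite{BB} showed, on the torus, that signed four-cycles can do better.
The third scale in \eqref{eq:scales}, and a search over latent positions that attains it, are due to Luo.
We use the same two cycle statistics and a variant of Luo's search.

To our knowledge, \cite{Luo} contains the only earlier proof of Theorem~\ref{thm:luo} in full.
Its impossibility half sums cumulants over multigraph cores, bounds iterated integration by parts on a product of spheres, proves an entropy inequality for a Gaussian channel, and transfers the result to Bernoulli edges.
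Later papers treat other classes of kernels or special cases.
Huang and Li \cite{HL} study fixed kernels with a cusp or a finite order of flatness at zero.
Lin and Lu \cite{LL2,LL3} study the pure quadratic and cubic kernels, including their critical behavior.

Our impossibility proof belongs to a different line of work.
Relative entropy was bounded one vertex at a time in \cite{BBN,LMSY}.
Mao, Wu, and Xu \cite[Lemma 5]{MWX} expressed the increments through posterior means; Lemma~\ref{lem:chain} below is a form of their bound.
The closest argument is that of Du, Mao, Sun, Wu, and Xu \cite{DMSWX}, for sparse threshold graphs of polynomial average degree.
They delete a vertex and write a posterior mean as a ratio.
They control small denominators by the very $\chi^2$-divergence they want to estimate, and obtain a self-bounding inequality.
Section~\ref{sec:impossible} has the same plan, and we claim no novelty for it.

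The recurrence in \cite{DMSWX} runs over spherical harmonics of bounded degree.
It involves selection rules, truncated expansions, and logarithmic losses, and the polynomial growth of the average degree absorbs the errors.
Theorem~\ref{thm:luo} leaves no such room, since $d$ may be bounded and $n/n_*$ may tend to zero arbitrarily slowly.
We add two ingredients.
First, the event of a small denominator is symmetric in the other vertices, and averaging over them removes the logarithms and any reference to polynomial degree (Lemma~\ref{lem:cavity}).
Second, we run the recurrence on \emph{all} rotation-invariant functions in a weighted $L^4$ norm, keeping their correlations with single edges as a separate term (Proposition~\ref{prop:posterior}).
Nothing then has to be expanded in harmonics or truncated.
The exponential weights are modeled on the classical treatment of the Kirkwood--Salsburg equations \cite[Chapter 4]{Ruelle}.

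\subsection{Proof strategy}
We define a number $\chi$ that bounds the $\chi^2$-divergence between the edges at one vertex, given the rest of the graph, and independent edges.
Then $\KL(P\|Q)\le n\chi$.
This number is a sum of squared posterior means of functions of the latent points.
We show that the graph predicts any such function mainly through single edges, up to a weighted error of order $\chi+1/n$.
Applying this to the functions that make up $\chi$ gives
\[
 \chi\le 2n^2\delta^2+C(n/n_*)^2(\chi+1/n),
\]
which forces $n\chi$ to be small when $n/n_*$ is.

Section~\ref{sec:prelim} contains the kernel estimates.
Section~\ref{sec:detect} proves the lower bound in \eqref{eq:main}, and Section~\ref{sec:impossible} proves the upper bound.
No result from the papers above is used as an input.

\section{Uniform estimates for polynomial kernels}\label{sec:prelim}
From now on \eqref{eq:hyp} holds, and $C,C_0,C_1$ are constants depending only on $L$ and $B$.
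The value of $C$ may change between occurrences.
If $\kappa\equiv0$, then $P=Q$ and $n_*=\infty$, so we assume $\kappa\not\equiv0$.
Besides Pinsker's inequality, we use four textbook facts.
\begin{enumerate}
\item[(F1)] A polynomial $g$ of degree at most $L$ satisfies $\|g'\|_\infty\le L^2\|g\|_\infty$ on $[-1,1]$ \cite[Theorem 5.1.8]{BE}.
\item[(F2)] A polynomial $g$ of degree at most $m$ in independent standard Gaussian variables satisfies $\|g\|_4\le3^{m/2}\|g\|_2$ \cite[Theorem 5.10 and Remark 5.11]{Janson}.
\item[(F3)] The sphere is covered by at most $(1+2/r)^d$ caps of Euclidean radius $r$ \cite[Corollary 4.2.13]{Vershynin}. Each such cap therefore has measure at least $(1+2/r)^{-d}$.
\item[(F4)] The variable $T=\ip{X_1}{X_2}$ satisfies $\E T=0$, $\E T^2=1/d$, and $\E(dT^2)^j\le(2j-1)!!\le2^jj!$.
\end{enumerate}

\subsection{Notation and rotational invariance}
The symbols $\PP$ and $\E$ refer to the joint law of $(X,A)$ in the geometric model.
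For a function of the latent points, $\E_v$ denotes integration in $X_v$ alone.
Set
\[
 Z_{ij}=\frac{A_{ij}-p}{\sqrt{p(1-p)}},\qquad \kappa_{ij}=\kappa(\ip{X_i}{X_j}),
\]
and let $Z_H$ and $\kappa_H$ be the products of these variables over an edge set $H$.
The $Z_H$ are orthonormal under $Q$, and $\E_i\kappa_{ij}=0$.
Given $X$, the law of $A_e$ has density $1+\kappa_eZ_e$ with respect to $\operatorname{Bernoulli}(p)$.
This density takes the values $W/p$ and $(1-W)/(1-p)$, which lie in $[0,B]$.
Hence, for all $t\in[-1,1]$,
\begin{equation}\label{eq:basic}
 \E[Z_e\mid X]=\kappa_e,\qquad \E[Z_e^2\mid X]\le B,\qquad
 \kappa(t)^2\le B,\qquad |\kappa(t)Z_e|\le B.
\end{equation}

An \emph{invariant function on} $S\subseteq[n]$ is a bounded measurable function of $(X_i)_{i\in S}$ that is unchanged when one orthogonal map is applied to all the points.
We regard $S$ as part of the data and call $|S|$ the \emph{size} of the function.

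\begin{lemma}\label{lem:indep}
Let $v\in[n]$. Invariant functions on sets $S_1,\dots,S_m$ are independent if the sets $S_i\setminus\{v\}$ are pairwise disjoint.
\end{lemma}
\begin{proof}
They are independent given $X_v$. By invariance, their conditional laws do not depend on $X_v$.
\end{proof}

\subsection{Paths of length two and stars}
Define $q$ on $[-1,1]$ by
\[
 q(\ip xy)=\int\kappa(\ip xz)\kappa(\ip zy)\,d\mu(z),
\]
and write $q_{ij}=q(\ip{X_i}{X_j})$.
Take $x=e_1$ and $y=te_1+\sqrt{1-t^2}\,e_2$, and expand the second factor.
Odd powers of $z_2$ integrate to zero, so $q$ is a polynomial of degree at most $L$.
Cauchy--Schwarz and the identity $\tr K^m=\E[\kappa_{12}\kappa_{23}\cdots\kappa_{m1}]$ give
\begin{equation}\label{eq:q}
 |q|\le q(1)=\E\kappa_{12}^2=h,\qquad \E[q_{12}\kappa_{12}]=\delta,\qquad \E q_{12}^2=\tau.
\end{equation}
The scale $d/h$ enters the impossibility proof only through the next lemma.

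\begin{lemma}\label{lem:q}
We have $h^2\le C/n_*$, and $\E|q(T)|^s\le s!\,(C/n_*)^s$ for every integer $s\ge0$.
\end{lemma}
\begin{proof}
By (F1), $h=\Var\kappa(T)\le\E(\kappa(T)-\kappa(0))^2\le L^4B/d$.
Thus $h^2\le Ch/d\le C/n_*$.

Applying (F1) twice gives $|q''|\le L^4h$.
So $q(t)=a+bt+r(t)$ with $|r(t)|\le L^4ht^2\le L^4dt^2/n_*$.
By (F4),
\[
 (a^2+b^2/d)^{1/2}=\|a+bT\|_2\le\sqrt\tau+\|r(T)\|_2\le C/n_*.
\]
It follows that $|q(t)|\le C(1+dt^2)/n_*$.
Finally, $\E(1+dT^2)^s\le\sum_j\binom sj2^jj!\le3^ss!$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $f$ be a bounded measurable function on the sphere, let $s\ge0$, and put
\[
 g(y_1,\dots,y_s)=\int f(x)\prod_{j=1}^s\kappa(\ip x{y_j})\,d\mu(x).
\]
Then
\begin{equation}\label{eq:star}
 \|g\|_4^2\le(2\cdot3^L)^s\,\E|q(T)|^s\,\|f\|_2^2\le s!\,(C_1/n_*)^s\|f\|_2^2.
\end{equation}
\end{lemma}
\begin{proof}
Since $|f(x)f(x')|\le(f(x)^2+f(x')^2)/2$,
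\[
 \|g\|_2^2=\iint f(x)f(x')\,q(\ip x{x'})^s\,d\mu(x)\,d\mu(x')\le\E|q(T)|^s\,\|f\|_2^2.
\]
We pass to $L^4$ by the usual lifting to Gaussian space, which also appears in \cite{DMSWX}.
The function $g$ is a polynomial of degree at most $L$ in each $y_j$.
Split it into $2^s$ orthogonal parts $g_\pi$ according to its parity in each $y_j$.
After multiplying monomials by powers of $|y_j|^2$, we may take $g_\pi$ to be homogeneous of some degree $\ell_j\le L$ in each $y_j$.

Let $G_1,\dots,G_s$ be independent standard Gaussian vectors, and let $R=\prod_j|G_j|^{\ell_j}$.
Lengths and directions are independent, so $\|g_\pi(G)\|_m=\|R\|_m\|g_\pi\|_m$ for $m=2,4$.
Since $\|R\|_2\le\|R\|_4$, (F2) gives $\|g_\pi\|_4\le3^{Ls/2}\|g_\pi\|_2$.
Summing over $\pi$ and using Cauchy--Schwarz gives $\|g\|_4^2\le2^s3^{Ls}\|g\|_2^2$.
The second inequality in \eqref{eq:star} follows from Lemma~\ref{lem:q}.
\end{proof}

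\section{Detection by short cycles and by a search over positions}\label{sec:detect}
The two error probabilities of any test sum to at least $1-\TV(P,Q)$.
It is therefore enough to give a good test for each term that can attain the minimum in \eqref{eq:scales}.

\subsection{Signed cycles}
One covariance bound handles both cycle lengths, without a list of overlap patterns.

\begin{lemma}\label{lem:cycles}
Let $m\in\{3,4\}$. If $n\ge n_*=|\tr K^m|^{-2/m}$, then $1-\TV(P,Q)\le Cn_*/n$.
\end{lemma}
\begin{proof}
Let $\Sigma=\sum_\gamma Z_\gamma$, where $\gamma$ runs over the $N_m\asymp n^m$ cycles of length $m$ in the complete graph.
Under $Q$ it has mean zero and variance $N_m$.
Under $P$ every term has mean $\tr K^m$.
Cycles with at most one common vertex are uncorrelated, by \eqref{eq:basic} and Lemma~\ref{lem:indep}.
For the other pairs we bound the covariance from above by $\E Z_\gamma Z_{\gamma'}$.

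There are $O(n^m)$ pairs with the same vertex set, and each contributes at most $C$.
In each of the remaining $O(n^{2m-2})$ pairs, choose a vertex lying only on $\gamma$ and a vertex lying only on $\gamma'$.
These two vertices are not adjacent in $\gamma\cup\gamma'$.
Integrating them out of $\E[Z_\gamma Z_{\gamma'}\mid X]$ produces factors $q_{ij}$ and $q_{i'j'}$ with $i\ne j$ and $i'\ne j'$.
The other factors are bounded by \eqref{eq:basic}, so the pair contributes at most $C\,\E|q_{ij}q_{i'j'}|\le C\tau$.

Thus $\Var_P\Sigma\le C(n^m+n^{2m-2}\tau)$, where $\tau\le n_*^{-2}$.
Threshold $\Sigma$ halfway between its two means.
By Chebyshev's inequality, the total error is at most
\[
 C\,\frac{n^m+n^{2m-2}n_*^{-2}}{n^{2m}n_*^{-m}}
 =C\Bigl(\frac{n_*^m}{n^m}+\frac{n_*^{m-2}}{n^2}\Bigr)\le C\,\frac{n_*}n.\qedhere
\]
\end{proof}

\subsection{Averaging over candidate positions}
The next test adapts \cite[Lemmas 4.2 and 4.3]{Luo}.
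Perturbing the points at random keeps them uniform and makes a block approximation of the kernel unnecessary.

\begin{lemma}\label{lem:search}
There is a constant $C_0$ such that $1-\TV(P,Q)\le C/(nh)$ whenever $nh\ge C_0d$.
\end{lemma}
\begin{proof}
For $y\in(S^{d-1})^n$ put $u_{ij}=\kappa(\ip{y_i}{y_j})Z_{ij}/(4B)$, and define
\[
 \Phi(y,A)=\sum_{i<j}(u_{ij}-u_{ij}^2),\qquad
 \Psi(A)=\log\int e^{\Phi(y,A)}\,d\mu^{\otimes n}(y),\qquad
 M=\binom n2\frac h{16B}.
\]
We reject $Q$ when $\Psi\ge M/4$.
By \eqref{eq:basic}, $|u_{ij}|\le1/4$, and on this range $e^{u-u^2}\le1+u$.
Hence $\E_Qe^\Psi\le1$, and $Q(\Psi\ge M/4)\le e^{-M/4}\le C/(nh)$.

Under $P$, draw $Y_i$ uniformly from the cap of radius $1/(2L)$ about $X_i$, independently of each other and of $A$ given $X$.
Each $Y_i$ has law $\mu$.
If $|x-x'|\le1/(2L)$, then (F1) and \eqref{eq:q} give
\[
 \|\kappa(\ip x\cdot)-\kappa(\ip{x'}\cdot)\|_2^2=2\{q(1)-q(\ip x{x'})\}\le L^2h|x-x'|^2\le h/4.
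\]
Moving one endpoint at a time, we get $\|\kappa_{ij}-\kappa(\ip{Y_i}{Y_j})\|_2\le\sqrt h$.
Both variables have second moment $h$, so $\E[\kappa_{ij}\kappa(\ip{Y_i}{Y_j})]\ge h/2$.
At $y=Y$, \eqref{eq:basic} now gives $\E u_{ij}\ge h/(8B)$ and $\E u_{ij}^2\le h/(16B)$.
Therefore $\E\Phi(Y,A)\ge M$.
Each summand of $\Phi(Y,A)$ has variance at most $h$, and summands on disjoint pairs are independent.
So $\Var\Phi(Y,A)\le n^3h$.

Restrict the integral defining $\Psi$ to the product of the caps.
By (F3) and Jensen's inequality,
\[
 \Psi(A)\ge\E[\Phi(Y,A)\mid X,A]-nd\log(1+4L).
\]
The subtracted term is at most $M/4$ if $C_0=256B\log(1+4L)$.
The conditional expectation has mean at least $M$ and variance at most $n^3h$.
Thus $P(\Psi<M/4)\le4n^3h/M^2\le C/(nh)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We may assume $n\ge C_0n_*$, since otherwise the bound is trivial for $C\ge C_0$.
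If $n_*=d/h$, apply Lemma~\ref{lem:search} and use $1/(nh)\le n_*/n$.
Otherwise apply Lemma~\ref{lem:cycles}.
\end{proof}

\section{Impossibility: from one vertex to the whole graph}\label{sec:impossible}
We measure how well the graph predicts an invariant function $F$ by
\[
 V(F)=\E\bigl[\E[F\mid A]^2\bigr].
\]
We first bound $V(F)$ by the same quantity for the functions obtained when one vertex is integrated out.
We then show that this bound is a contraction.

\subsection{Deleting a vertex}
Fix a vertex $v$. For $U\subseteq[n]\setminus\{v\}$, let $vU$ be the set of edges joining $v$ to $U$.
If $F$ is an invariant function on $S$, then
\[
 F_U=\E_v[F\kappa_{vU}]
\]
is an invariant function on $(S\setminus\{v\})\cup U$.
For $F=1$ we write $\eta_U=\E_v\kappa_{vU}$, an invariant function on $U$, and we set
\begin{equation}\label{eq:chi}
 \chi=\sum_{U\ne\varnothing}V(\eta_U).
\end{equation}
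This number is finite, and by symmetry it does not depend on $v$.

Let $A^-$ be the graph with $v$ deleted.
Let $\widetilde\PP$ be the law of $(X,A)$ after the edges at $v$ are replaced by fresh independent $\operatorname{Bernoulli}(p)$ variables.
Then
\[
 \frac{d\PP}{d\widetilde\PP}=\prod_{j\ne v}(1+\kappa_{vj}Z_{vj})=\sum_U\kappa_{vU}Z_{vU}.
\]
The point $X_v$ is independent of $(A^-,(X_j)_{j\ne v})$, so
\[
 N_F:=\widetilde\E\Bigl[F\,\frac{d\PP}{d\widetilde\PP}\Bigm|A\Bigr]=\sum_UZ_{vU}\,\E[F_U\mid A^-].
\]
Taking $F=1$ gives the likelihood ratio $D:=N_1$ of the two laws of $A$.
Bayes' rule gives $\E[F\mid A]=N_F/D$, $\PP$-almost surely.
Under $\widetilde\PP$ the $Z_{vU}$ are orthonormal and independent of $A^-$.
Conditioning on all of $A$ can only increase the second moment of a conditional mean. Hence
\begin{equation}\label{eq:parseval}
 \widetilde\E N_F^2\le\sum_UV(F_U),\qquad
 \widetilde\E(D-1)^2=\sum_{U\ne\varnothing}\E\bigl[\E[\eta_U\mid A^-]^2\bigr]\le\chi.
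\end{equation}

\begin{lemma}\label{lem:chain}
$\KL(P\|Q)\le n\chi$.
\end{lemma}
\begin{proof}
Let $D_m$ be the ratio $D$ for the graph induced on $[m]$, with $v=m$.
Then $dP/dQ=\prod_{m=2}^nD_m$, $P$-almost surely, and
$\E\log D_m\le\E(D_m-1)=\widetilde\E(D_m-1)^2$.
The last quantity is given by the identity in \eqref{eq:parseval}, with fewer sets $U$ and with a smaller graph in the conditioning.
It is therefore at most $\chi$.
\end{proof}

\begin{lemma}\label{lem:cavity}
Let $F$ be an invariant function on $S$, with $|S|=k$ and $v\in S$. Then
\begin{equation}\label{eq:cavity}
 V(F)\le2\sum_UV(F_U)+\Bigl(3\chi+\frac kn\Bigr)\|F\|_4^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal E=\{D<1/2\}$, an event determined by $A$.
Its complement contributes $\widetilde\E[D^{-1}N_F^2\one_{\mathcal E^c}]\le2\sum_UV(F_U)$ to $V(F)$.
By Jensen's inequality, $\mathcal E$ contributes at most $\E[F^2\one_{\mathcal E}]$.
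Also $\PP(\mathcal E)\le\frac12\widetilde\PP(\mathcal E)\le2\chi$, by \eqref{eq:parseval} and Chebyshev's inequality.

The event $\mathcal E$ is preserved by every permutation of the vertices that fixes $v$.
Use such permutations to make $m=\lfloor n/k\rfloor\ge n/(2k)$ copies of $F$, on sets that meet only in $v$.
Let $\Xi$ be the average of their squares. Exchangeability gives $\E[F^2\one_{\mathcal E}]=\E[\Xi\one_{\mathcal E}]$.
The copies are independent by Lemma~\ref{lem:indep}, so $\E\Xi\le\|F\|_4^2$ and $\Var\Xi\le\|F\|_4^4/m$.
By Cauchy--Schwarz,
\[
 \E[\Xi\one_{\mathcal E}]
 \le\PP(\mathcal E)\,\E\Xi+\sqrt{\PP(\mathcal E)\Var\Xi}
 \le\bigl(2\chi+2\sqrt{\chi k/n}\,\bigr)\|F\|_4^2
 \le\Bigl(3\chi+\frac kn\Bigr)\|F\|_4^2.\qedhere
\]
\end{proof}

\subsection{Two sums over stars}
Put
\[
 w=(2B)^4,\qquad \theta=C_1w\,n/n_*,
\]
with $C_1$ from Lemma~\ref{lem:star}.
By \eqref{eq:scales} and Lemma~\ref{lem:q}, there is $\varepsilon_0\in(0,1)$, depending only on $L$ and $B$, such that $n\le\varepsilon_0n_*$ implies
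\begin{equation}\label{eq:small}
 \theta\le\frac15,\qquad h^2+n\tau+n^2\delta^2\le\frac1n.
\end{equation}
We assume $n\le\varepsilon_0n_*$ for the rest of this section.
The part of $F$ visible to constants and single edges is measured by
\[
 \lambda(F)=(\E F)^2+\sum_{i<j}(\E[F\kappa_{ij}])^2.
\]
If $F$ is a function on $S$, only edges inside $S$ contribute, because $\E_i\kappa_{ij}=0$.
The next lemma describes how $\|F\|_4^2$ and $\lambda(F)$ behave under $F\mapsto(F_U)_U$.

\begin{lemma}\label{lem:sums}
Let $F$ be an invariant function on $S$, with $|S|=k$, $v\in S$, and $w^k\le n$.
Let $k_U=k-1+|U\setminus S|$ be the size of $F_U$. Then
\begin{align}
 2\sum_Uw^{k_U}\|F_U\|_4^2&\le\frac12\,w^k\|F\|_4^2,\label{eq:sum-norm}\\
 2\sum_U2^{k_U}\lambda(F_U)&\le2^k\lambda(F)+\frac1n\,w^k\|F\|_4^2.\label{eq:sum-linear}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:sum-norm}, write $I=U\cap S$ and $s=|U\setminus S|$.
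Set $a_\varnothing=1$, and $a_I=B^{|I|}\sqrt h$ for $I\ne\varnothing$.
Since $\kappa^2\le B$ and $\E_v\kappa_{vi}^2=h$, we have $\E_v\kappa_{vI}^4\le a_I^2$.
Freeze the points in $S\setminus\{v\}$ and regard $f=F\kappa_{vI}$ as a function of $X_v$.
By Cauchy--Schwarz, $\|f\|_2^4\le a_I^2\,\E_vF^4$.
Apply Lemma~\ref{lem:star} to $f$, square, and integrate over the frozen points. This gives
\[
 \|F_U\|_4^2\le a_I\,s!\,(C_1/n_*)^s\|F\|_4^2.
\]
By \eqref{eq:small}, $\sum_Ia_I\le1+(2B)^k\sqrt h\le1+(w^k/n)^{1/4}\le2$.
For each $s$ there are at most $n^s/s!$ choices of $U\setminus S$.
The left side of \eqref{eq:sum-norm} is therefore at most
\[
 4w^{k-1}\|F\|_4^2\sum_{s\ge0}\theta^s\le8w^{k-1}\|F\|_4^2,
\]
which suffices because $w\ge16$.

For \eqref{eq:sum-linear}, note that only edges $e$ avoiding $v$ contribute to $\lambda(F_U)$.
For these, $\E[F_U\kappa_e]=\E[F\kappa_{vU}\kappa_e]$.
The left side thus equals
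\[
 \sum_H2^{k+s(H)}(\E[F\kappa_H])^2.
\]
Here $H$ runs over the edge sets with at most one edge avoiding $v$, and $s(H)$ counts the neighbors of $v$ in $H$ that lie outside $S$.
A term vanishes if some vertex outside $S$ has degree one in $H$.
In a nonzero term, every vertex of $H$ outside $S$ must therefore be adjacent to $v$ and lie on the one edge avoiding $v$.
In particular $s(H)\le2$, and the terms with $|H|\le1$ sum to $2^k\lambda(F)$.
The remaining nonzero terms are of three kinds. In each, $I$ is the set of neighbors of $v$ in $S$, and we use Cauchy--Schwarz.
\begin{itemize}
\item If $s(H)=0$, then $H$ lies inside $S$ and $2\le|H|\le k$.
There are at most $2^kk^2$ such sets.
Any two distinct variables $\kappa_e$ are independent by Lemma~\ref{lem:indep}, so
$(\E[F\kappa_H])^2\le\|F\|_2^2\,\E\kappa_H^2\le B^kh^2\|F\|_2^2$.
\item If $s(H)=1$, then $H=vI\cup\{vj,ji\}$ with $j\notin S$ and $i\in S\setminus\{v\}$.
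There are at most $2^kkn$ such sets.
Integrating $X_j$ gives
$(\E[F\kappa_H])^2=(\E[F\kappa_{vI}q_{vi}])^2\le B^k\tau\|F\|_2^2$.
\item If $s(H)=2$, then $H$ consists of $vI$ and a triangle on $v$ and two vertices outside $S$.
There are at most $2^kn^2$ such sets.
Integrating those two vertices gives
$(\E[F\kappa_H])^2=\delta^2(\E[F\kappa_{vI}])^2\le B^k\delta^2\|F\|_2^2$.
\end{itemize}
With their weights, these terms total at most $4k^2(4B)^k(h^2+n\tau+n^2\delta^2)\|F\|_2^2$.
Now use \eqref{eq:small} and $4k^2(4B)^k\le(16B)^k\le w^k$.
\end{proof}

\subsection{Closing the recursion}

\begin{proposition}\label{prop:posterior}
Every invariant function $F$ of size $k$ satisfies
\begin{equation}\label{eq:posterior}
 V(F)\le2^k\lambda(F)+\Bigl(6\chi+\frac4n\Bigr)w^k\|F\|_4^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Gamma$ be the least nonnegative number such that
\begin{equation}\label{eq:Gamma}
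 V(F)\le2^k\lambda(F)+\Gamma w^k\|F\|_4^2
\end{equation}
for every $k$ and every invariant function $F$ of size $k$.
Since $V(F)\le\|F\|_4^2$, we have $\Gamma\le1$.

If $k=0$, then $V(F)=\lambda(F)$.
If $w^k>n$, then $V(F)\le w^k\|F\|_4^2/n$.
In all other cases, choose a vertex $v$ in the set of $F$, and bound each $V(F_U)$ in \eqref{eq:cavity} by \eqref{eq:Gamma}.
Lemma~\ref{lem:sums} and $k\le w^k$ give
\[
 V(F)\le2^k\lambda(F)+\Bigl(\frac1n+\frac\Gamma2+3\chi+\frac1n\Bigr)w^k\|F\|_4^2.
\]
By minimality, $\Gamma\le\Gamma/2+3\chi+2/n$, which is the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $n>\varepsilon_0n_*$, the bound is trivial for $C\ge1/\varepsilon_0$.
Otherwise we apply Proposition~\ref{prop:posterior} to the terms of \eqref{eq:chi}.
The function $\eta_U$ integrates to zero in each of its variables.
Hence $\eta_U=0$ for $|U|=1$, and $\lambda(\eta_U)=0$ for $|U|\ge3$.
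For $U=\{i,j\}$ we have $\eta_U=q_{ij}$, so $\lambda(\eta_U)=\delta^2$ by \eqref{eq:q}.
Lemma~\ref{lem:star} with $f=1$ gives
\begin{equation}\label{eq:rho}
 \rho:=\sum_{s\ge2}\ \sum_{|U|=s}w^s\|\eta_U\|_4^2\le\sum_{s\ge2}\theta^s\le2\theta^2<\frac1{12}.
\end{equation}
Summing \eqref{eq:posterior} over $U$ yields $\chi\le2n^2\delta^2+(6\chi+4/n)\rho$.
Since $6\rho<1/2$, the term containing $\chi$ can be absorbed on the left.
By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:KL}
 \KL(P\|Q)\le n\chi\le4n^3\delta^2+8\rho\le C(n/n_*)^2.
\end{equation}
Pinsker's inequality $\TV\le\sqrt{\KL/2}$ finishes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:luo}.
\end{proof}

\section{Conclusions and further questions}\label{sec:conclusion}
Each scale has a visible role in the impossibility proof.
The fourth trace bounds the typical size of $q(T)$, and $h/d$ bounds its tail.
Together they make vertex deletion a contraction.
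The cubic trace is the correlation of $q_{ij}$ with the edge $ij$, which is the single-edge term left in \eqref{eq:KL}.

\subsection{The quartic model at all densities}
The same estimates bear on two questions in \cite{Luo}.
Let $P_{4,d}$ be the zonal harmonic polynomial of degree four with $P_{4,d}(1)=1$.

\begin{corollary}\label{cor:quartic}
Fix $b\in(0,1)$, and let $W=p(1+bP_{4,d})$, where $p\in(0,1/2]$ may vary.
There are constants $0<c_b<C_b$ such that, as $n,d\to\infty$,
$\TV(P,Q)\to0$ if $np\le c_bd^5$, and $\TV(P,Q)\to1$ if $np\ge C_bd^5$.
\end{corollary}
\begin{proof}
Let $M_d\asymp d^4$ be the dimension of the space of spherical harmonics of degree four.
The kernel of the orthogonal projection onto this space is $M_dP_{4,d}(\ip xy)$, and $|P_{4,d}|\le1$ \cite[Section 1.2]{DaiXu}.
Thus \eqref{eq:hyp} holds with $B=2$, and $\tr K^m=\beta^mM_d^{1-m}$, where $\beta=b\sqrt{p/(1-p)}$.
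The three scales are $M_d^{4/3}/\beta^2$, $M_d^{3/2}/\beta^2$, and $dM_d/\beta^2$.
For large $d$ we therefore have $n_*=d/h\asymp d^5/p$, and Lemma~\ref{lem:search} gives the second claim.

If $n\le\varepsilon_0n_*$, then $n^3\delta^2\to0$ and $n\sqrt\tau\to0$.
For fixed $s\ge2$, Cauchy--Schwarz and Lemma~\ref{lem:q} give
\[
 n^s\,\E|q(T)|^s\le n\sqrt\tau\,\bigl(n^{2s-2}\,\E q(T)^{2s-2}\bigr)^{1/2}\longrightarrow0.
\]
By the first inequality in \eqref{eq:star}, the $s$th term of $\rho$ in \eqref{eq:rho} tends to zero.
It is also at most $5^{-s}$, so $\rho\to0$ by dominated convergence.
Now \eqref{eq:KL} gives the first claim.
\end{proof}

This answers \cite[Question 6.3]{Luo} affirmatively.
For $p=1/2$ it also shows that the limiting total variation in \cite[Question 6.1]{Luo} is zero when $nh/d$ tends to a small enough constant.
Strong detection at a large constant was already proved, for $p=1/2$ and $b=1/4$, in \cite[Appendix B]{Luo}.

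\subsection{Critical constants and growing degree}
Our constants are far from optimal, and the argument does not decide whether the quartic transition occurs at a single value of $np/d^5$.
The degree bound is used only through (F1) and (F2), and the resulting constant $C_1$ grows exponentially with $L$.
The proof therefore does not settle the question on analytic kernels in \cite[Question 6.4]{Luo}.

\end{document}
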